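\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Four quadrics]{A short proof that four quadrics have projective dimension at most six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huneke, Mantero, McCullough and Seceleanu proved that $\pd S/I\le 6$ for every ideal $I$ generated by four quadrics in a polynomial ring $S$ over a field. We give a short proof, valid in all characteristics, that needs no classification of primary ideals and no computer calculation. We work over a Noether normalization, where the link of $I$ carries a symmetric bilinear form of degree $-1$. Splitting off a unimodular plane reduces the hardest cases to counting degrees in a module of rank at most two.
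\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a standard graded polynomial ring over a field $k$. A \emph{quadric} is a form of degree two, and $e(-)$ denotes multiplicity.

\begin{thm}[Huneke--Mantero--McCullough--Seceleanu \cite{four}]\label{main}
If $I\subseteq S$ is generated by four quadrics, then $\pd_S S/I\le 6$. This bound is attained over every field.
\end{thm}

\subsection*{Previous work}
Stillman asked whether $\pd S/I$ is bounded in terms of the number and degrees of the generators of $I$. Ananyan and Hochster proved that it is \cite{AH1}, and obtained the bound $2^{n+1}(n-2)+4$ for $n$ quadrics \cite{AH2}. For $n$ quadrics generating an ideal of height two, the sharp bound is $2n-2$ \cite{two}. In height three, Greif, Mantero and McCullough recently proved the bound $\max\{3n+1,4n-10\}$ \cite{GMM}; their argument quotes Theorem~\ref{main}. The examples showing sharpness are due to McCullough \cite{Mc}.

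To my knowledge, the only previous proof of Theorem~\ref{main} is the original one. It quotes \cite{two} for height two and \cite{mult} for height three and multiplicity six. It divides the height three case into 26 types, according to the primary decomposition of the unmixed part of $I$ or of a link. To treat them, it classifies the quadrics in several families of primary ideals. It also uses the classification of varieties of degree four and eighteen lemmas on explicit resolutions, most of which are left to a computer.

\subsection*{What is new}
The contribution of this paper is a new proof of Theorem~\ref{main}. It uses no result of \cite{four}, \cite{two} or \cite{mult}, and has three parts.
\begin{itemize}
\item In height two, a short induction on $2\times p$ matrices recovers the bound $2n-2$ for all $n$ (Section~\ref{s:two}).
\item In height three with $e(S/I)\ge4$, a bilinear form replaces all use of primary decomposition (Section~\ref{s:high}). This also gives $\pd S/I\le4$ when $e(S/I)=5$, where \cite{four} gives $6$.
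\item In height three with $e(S/I)\le3$, the dual of $S/I$ over a Noether normalization is free, except possibly for a triple structure on a linear space. That case is settled by looking at one $4\times3$ matrix (Section~\ref{s:low}).
\end{itemize}

Several ideas are borrowed. Passing to a link in the sense of \cite{PS} follows Engheta \cite{En} and \cite{four}. Our bilinear form comes from the classical residue pairing of a complete intersection; see \cite{SS}. In height two, the division by minimal primes and the coefficient matrix are as in \cite{two}. The three cases that end Section~\ref{s:low} are modelled on the description of spaces of matrices of rank two in \cite{EH2}.

\subsection*{Standard facts}
Projective dimension is unchanged by field extension, so for the upper bound \emph{we assume that $k$ is algebraically closed}. We use the Auslander--Buchsbaum formula, the associativity formula for multiplicities, and the following classical facts.

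\begin{enumerate}
\item[(A)] For a homogeneous ideal $J$ and a linear form $\ell$,
\[\pd S/J\le\max\{\pd S/(J:\ell),\ \pd S/(J,\ell)\}.\]
If $\fa\subseteq J$ is generated by $j$ independent linear forms, then $\pd_S S/J=j+\pd_{S/\fa}S/J$. If $J$ is generated by polynomials in $j$ linear forms, then $\pd S/J\le j$ by Hilbert's syzygy theorem.
\item[(B)] Over a polynomial ring, the dual of a finitely generated module of rank at most one is free, and an ideal with two generators has projective dimension at most one. Both statements follow from unique factorization.
\item[(C)] Let $I_2(X)$ be the ideal of $2\times2$ minors of a $2\times p$ matrix $X$ of linear forms. If $\hgt I_2(X)\ge p-1$, then $\pd S/I_2(X)=p-1$ (Eagon--Northcott). If the entries of $X$ are linearly independent, then $I_2(X)$ is prime. See \cite[\S2]{BV}.
\item[(D)] A homogeneous prime $P$ containing no nonzero linear form satisfies $e(S/P)\ge\hgt P+1$, and $S/P$ is Cohen--Macaulay if equality holds \cite{EG,EH1}. Consequently $S/P$ is Cohen--Macaulay for every homogeneous prime with $e(S/P)\le3$. Indeed, modulo its linear forms, such a prime is principal or has height two and multiplicity three.
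\end{enumerate}

\section{Height two}\label{s:two}

A $2\times p$ matrix of linear forms is \emph{$1$-generic} if every nontrivial $k$-linear combination of its rows has linearly independent entries.

\begin{lem}\label{minors}
Let $X$ be a $2\times p$ matrix of linear forms, with $p\ge2$. Then $\pd S/I_2(X)\le 2p-3$. If $X$ is $1$-generic, then $\pd S/I_2(X)=p-1$.
\end{lem}

\begin{proof}
Put $J=I_2(X)$. If $X$ is $1$-generic, the zero set of $J$ is the union of a family, parametrized by $\mathbb P^1$, of linear spaces of codimension $p$. So $\hgt J\ge p-1$, and (C) applies.

For the remaining matrices we induct on $p$, the case $p=2$ being clear. After row and column operations, the first column is $(a,0)^T$. Let $X'$ consist of the other columns, let $J'=I_2(X')$, and let $\fb$ be the ideal generated by the second row. Then $J=a\fb+J'$ and $J'\subseteq\fb$. By induction we may assume $a\ne0$.

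Suppose $a\notin\fb$, or the entries of $X'$ are independent. Then $\fb$, respectively $J'$, is a prime not containing $a$. Hence $J:a=\fb+(J':a)=\fb$, and $\pd S/\fb\le p-1$. Induction over $S/(a)$ gives $\pd S/(J,a)\le1+(2p-5)$, so (A) gives the bound.

Otherwise the entries of $X$ span a space of dimension at most $2p-3$, and (A) applies again.
\end{proof}

\begin{prop}\label{httwo}
If $I$ has height two and is minimally generated by $n$ quadrics, then $\pd S/I\le2n-2$.
\end{prop}

\begin{proof}
We may assume $n\ge3$. Let $P\supseteq I$ be a prime of height two. It properly contains a complete intersection of two quadrics, so $e(S/P)\le3$.

If $P$ contains no linear form, then $S/P$ is Cohen--Macaulay of multiplicity three by (D). Its Artinian reduction is $k[s,t]/(s,t)^2$, so $P$ is generated by three quadrics. Thus $I=P$ and $\pd S/I=2$.

If $P$ contains just one linear form $x$ up to scalars, then $P/(x)$ is principal. Since $I\not\subseteq(x)$, we have $P=(x,q)$ for a quadric $q\in I$. So $I=(q)+x\fa$, where $\fa$ is generated by $n-1$ linear forms. Then $I:x=(q)+\fa$ and $(I,x)=(x,q)$, and (A) gives $\pd S/I\le n$.

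Finally let $P=(x,y)$. Write the generators of $I$ as $a_ix+b_iy$. The columns of
\[X=\begin{pmatrix}a_1&\cdots&a_n&y\\ b_1&\cdots&b_n&-x\end{pmatrix}\]
generate the module $\{(f,g)^T: fx+gy\in I\}$. This property survives column operations, and also row operations accompanied by the corresponding change of $x,y$. So we may assume that the second row consists of $j$ zeros followed by $n+1-j$ independent linear forms, where $j\ge1$ unless $X$ is $1$-generic.

The ideal $\fb$ of these linear forms contains $x$, so $j\le n$. Since $(I,x)=(x)+y\fb$, we get $\pd S/(I,x)\le n+1\le 2n-2$. The syzygies of independent linear forms are generated by the Koszul relations. Therefore
\[I:x=\fa+I_2(X'),\]
where $\fa$ is generated by the first $j$ entries of the first row, and $X'$ consists of the last $n+1-j$ columns. If $j=0$, Lemma~\ref{minors} gives $\pd S/(I:x)=n$. If $j=n$, then $I:x=\fa$. If $0<j<n$, the lemma applied over $S/\fa$ gives
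\[\pd S/(I:x)\le j+2(n+1-j)-3\le2n-2.\]
In each case (A) finishes the proof.
\end{proof}

\section{Height three: the setup}\label{s:setup}

In Sections~\ref{s:setup}--\ref{s:low}, the ideal $I$ has height three and is minimally generated by quadrics $q_1,q_2,q_3,q$. We choose them so that $q_1,q_2,q_3$ is a regular sequence. Define graded rings
\[R=S/(q_1,q_2,q_3),\qquad M=R/qR=S/I,\qquad N=R/(0:_Rq),\]
and put $e=e(M)$. Thus $N$ is the quotient of $S$ by the link $(q_1,q_2,q_3):I$.

Choose variables $x,y,z,u_1,\dots,u_m$ of $S$ such that $u_1,\dots,u_m$ is a system of parameters of $R$. Put
\[B=k[u_1,\dots,u_m],\qquad \fu=(u_1,\dots,u_m),\qquad K=\operatorname{Frac}B.\]
For a $B$-module $Y$ write $\bar Y=Y/\fu Y$, $Y_K=Y\otimes_BK$ and $Y^*=\Hom_B(Y,B)$. Ranks are taken over $B$. An $m$-dimensional graded quotient of $R$ has rank equal to its multiplicity, and it is $B$-free if it is Cohen--Macaulay. In particular $R$ is free of rank $8$, and $M$ has rank $e$.

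The ring $\bar R=k[x,y,z]/(\bar q_1,\bar q_2,\bar q_3)$ is Gorenstein with Hilbert function $1,3,3,1$. Choose a homogeneous $B$-basis of $R$, and let $\tau\colon R\to B$ take the coefficient of the basis element of degree three. The pairing $(f,g)\mapsto\tau(fg)$ on $R$ is perfect modulo $\fu$, hence perfect. This has two consequences.

First, $\tau(f\,\cdot\,)$ vanishes on $qR$ exactly when $qf=0$. So $M^*\cong(0:_Rq)$. Ignoring shifts, we have exact sequences
\[0\to N\xrightarrow{\,q\,}R\to M\to0,\qquad 0\to M^*\to R\to N\to0.\]
Thus $N$ is torsion-free of rank $8-e$. With the Auslander--Buchsbaum formula, the sequences give
\begin{equation}\label{pd}
\pd_SS/I\;=\;3+\pd_BM\;\le\;4+\pd_BN\;\le\;5+\pd_BM^*.
\end{equation}

Second, the formula
\[\ip fg=\tau(qfg)\]
defines a symmetric $B$-bilinear form on $N$ that is nondegenerate on $N_K$. It has degree $-1$: for homogeneous $f$ and $g$, the value $\ip fg$ lies in $B_{\deg f+\deg g-1}$.

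\section{Multiplicity at least four}\label{s:high}

\begin{prop}\label{high}
If $e\ge5$, then $N$ is $B$-free, so $\pd_SS/I\le4$. If $e=4$, then $\pd_BN\le2$, so $\pd_SS/I\le6$.
\end{prop}

The proof occupies this section.

\subsection*{Step 1: we can choose $B$ so that $q$ is nonzero in $\bar R$}
Suppose $q$ vanishes in $\bar R$. After subtracting a linear combination of the $q_i$, we have $q=\sum u_j\ell_j+g$, with $\ell_j\in k[x,y,z]_1$ and $g\in B_2$. Nonzero elements of $B$ are nonzerodivisors on $R$, and $q$ is a zerodivisor. So we may assume $\ell_1\ne0$. Choose $h\in k[x,y,z]_1$ with $h\ell_1\neq0$ in $\bar R$.

Replace $u_1$ by $u_1-sh$, where $s\in k$. Reduction modulo the new parameters sends $q_i$ to a quadric $\bar q_i(s)\in k[x,y,z]$. It sends $q$ to $s(h\ell_1+s\gamma h^2)$, where $\gamma$ is the coefficient of $u_1^2$ in $g$. At $s=0$, the $\bar q_i(s)$ have no common zero in $\mathbb P^2$, and together with $h\ell_1+s\gamma h^2$ they are linearly independent. Both conditions are open in $s$, so a general $s\ne0$ gives the required parameters.

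\subsection*{Step 2: splitting off a plane}
By Step 1, $\ip1-$ is a nonzero $k$-valued functional on the span of $x,y,z$. After a linear change of these variables,
\[\ip1x=1,\qquad \ip1y=\ip1z=0.\]
Also $\ip11=0$ by degree. Replace $y$ by $y-\ip xy$ and $z$ by $z-\ip xz$; the subtracted terms lie in $B_1$. Now $y$ and $z$ are orthogonal to both $1$ and $x$. The Gram matrix of $1,x$ has determinant $-1$, so
\[N=H\oplus E,\qquad\text{where}\quad H=B\oplus Bx,\quad E=H^\perp,\quad y,z\in E.\]
The graded module $E$ is torsion-free of rank $r=6-e\le2$, and the form is nondegenerate on $E_K$.

The $\bar q_i$ do not all vanish at $(1:0:0)$, so $x^2$ occurs in some $q_i$. Hence
\begin{equation}\label{gen}
N=H+(y,z)N.
\end{equation}
If $r=0$, then $N=H$ is free. So assume $r\in\{1,2\}$. By \eqref{gen}, $y$ and $z$ are not both zero in $N$.

\subsection*{Step 3: the degree of the determinant}
The alternating $r$-linear forms on $E_K$ make up a one-dimensional space. Choose a nonzero homogeneous one, written $[f_1,\dots,f_r]$. Scale it so that its values on $E$ lie in $B$ and have no common factor. Define $d$ by $\deg[f_1,\dots,f_r]=\sum\deg f_i-d$. Then
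\[\det\bigl(\ip{f_i}{g_j}\bigr)=\Delta\cdot[f_1,\dots,f_r]\,[g_1,\dots,g_r]\]
for a fixed nonzero homogeneous $\Delta\in K$, of degree $2d-r$. On $E$, the left side lies in $B$ and the brackets have no common factor. So $\Delta\in B$. Thus $2d\ge r$, which gives the key inequality
\[d\ge1.\]

If $r=1$, the bracket embeds $E$ in $B$ and lowers degrees by $d$. One of $[y],[z]$ is nonzero, and it must be a constant. So $E\cong B$, and $N$ is free. This settles $e\ge5$.

\subsection*{Step 4: rank two}
Let $e=4$, so that $r=2$. Extend the bracket to $N_K$ through the projection onto $E_K$. Put $t=[y,z]$, a form of degree $2-d\le1$. Cramer's rule reads
\begin{equation}\label{cramer}
tf=[f,z]\,y+[y,f]\,z\qquad(f\in E).
\end{equation}
If $t$ is a nonzero constant, then $y,z$ is a basis of $E$, and $N$ is free. Two cases remain.

\medskip\noindent\textbf{Case 1: $t$ is a nonzero linear form.}
Here $d=1$. Let $B'$ be the polynomial ring $B/(t)$, and let $F=H\oplus By\oplus Bz$. This is a free submodule of $N$, so we may assume $F\ne N$. We show that $N/F$ is isomorphic to an ideal of $B'$ with two generators. Then (B) gives $\pd_BN/F\le2$, and hence $\pd_BN\le2$.

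By \eqref{cramer}, the map
\[N\to B'\oplus B',\qquad f\mapsto([f,z],[y,f]),\]
has kernel $F$. Bracketing \eqref{cramer} with $g$ gives $[f,z][y,g]-[y,f][g,z]=t[f,g]$, so the image has rank one over $B'$. The map is therefore $f\mapsto\mu(f)\cdot(a,b)$, where $a,b\in B'$ are coprime forms of some degree $\delta\ge0$. Here $\mu\colon N\to B'$ is $B$-linear, has kernel $F$, and lowers degrees by $\delta$. In particular $N/F$ is isomorphic to an ideal of $B'$.

Take $f\in E$ with $\mu(f)\ne0$. Multiply \eqref{cramer} by $g\in N$, apply $\mu$, and cancel $\mu(f)$. This gives
\[a\,\mu(yg)+b\,\mu(zg)=0\qquad(g\in N).\]
If $\delta=0$, then $\ell=ay+bz$ is a nonzero linear form in $k[y,z]$, and $\mu$ kills $\ell x,\ell y,\ell z$. If $\delta\ge1$, take $g=y$ and $g=z$ to see that $ab$ divides $\mu(yz)$. The latter has degree $2-\delta<2\delta$, so it is zero. The same two equations then show that $\mu$ kills $y^2,yz,z^2$.

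In both cases, $F$ contains the images of three independent quadrics of $k[x,y,z]$ with a common zero in $\mathbb P^2$. These quadrics vanish in $\bar N$, because $F_2\subseteq\fu N$. They do not all vanish in $\bar R$, because $\bar q_1,\bar q_2,\bar q_3$ have no common zero. So the kernel of $\bar R\to\bar N$ contains a nonzero element of degree two, and therefore also the socle $\bar R_3$. Hence $\dim_k\bar N_{\ge2}\le2$. By Nakayama's lemma, two elements generate $N/F$.

\medskip\noindent\textbf{Case 2: $t=0$.}
Now $ay+bz=0$ in $N$, for coprime forms $a,b\in B$ of some degree $\delta\ge0$.

If $\delta=0$, then $\bar N$ is a quotient of $\bar R$ by a nonzero linear form. It is thus a quotient of a complete intersection of two quadrics in two variables, and $\dim_k\bar N\le4$. Since $N$ has rank four, it is free.

Let $\delta\ge1$. Put $w=y/b=-z/a$, a nonzero element of $E_K$ of degree $1-\delta$, and let $D=N[w]\subseteq N_K$. Each element of $D$ is carried into $N$ by a power of $a$, and also by a power of $b$. As $a,b$ are coprime, brackets of elements of $D$ lie in $B$. The brackets $[w,w^2]$ and $[w,xw]$ have degrees
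\[3-d-3\delta<0\qquad\text{and}\qquad 3-d-2\delta\le0.\]
So $[w,w^2]=0$, and $c=[w,xw]$ is a constant.

Suppose $c=0$. Then $V=K+Kx+Kw$, the kernel of $[w,-]$, contains $w^2$ and $xw$. It also contains $x^2$, since $x^2$ occurs in some $q_i$. Thus $V$ is a $K$-subalgebra containing $x,y,z$, so $V=N_K$. This contradicts $\dim_KN_K=4$.

Hence $c\neq0$. The $B$-linear map
\[D\to B^2,\qquad f\mapsto c^{-1}\bigl([f,xw],[w,f]\bigr),\]
kills $H$ and sends $w,xw$ to the standard basis. It is therefore injective on $E$. Let $\fa$ be the ideal $(a,b)$ of $B$. By \eqref{gen} we have $N\subseteq H+\fa D$, while $N$ contains $\fa w$ and $\fa xw$. So the image of $E$ is exactly $\fa\oplus\fa$. By (B), $\pd_BN\le1$.

This proves Proposition~\ref{high}.\qed

\section{Multiplicity at most three}\label{s:low}

\begin{prop}\label{low}
If $e\le3$, then $\pd_BM^*\le1$, or $I$ is generated by polynomials in six linear forms. In either case $\pd_SS/I\le6$.
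\end{prop}

\begin{proof}
The last assertion follows from \eqref{pd} and (A). We use the following consequence of (B), obtained by splitting the surjection.
\begin{itemize}
\item[$(*)$] If a finitely generated $B$-module $Y$ maps onto a free module of rank at least $\rank Y-1$, then $Y^*$ is free.
\end{itemize}

\smallskip\noindent\emph{Reduction to one linear prime.}
Let $P_1,\dots,P_s$ be the height three primes containing $I$, and let $Q_1,\dots,Q_s$ be the corresponding primary components. Each $S/P_i$ is $B$-free by (D). So $(*)$ shows that $M^*$ is free, unless $e=3$ and each $P_i$ has multiplicity one. Assume that we are in this situation. Each $P_i$ is then generated by linear forms.

Suppose $s\ge2$. If some $P_i+P_j$ has height four, then $P_i\cap P_j$ is a complete intersection $(\ell_1,\ell_2,\ell_3\ell_4)$ of multiplicity two, and $(*)$ applies. Otherwise the map $M\to\bigoplus S/Q_i$ has torsion kernel, and its cokernel has dimension at most $m-2$. Both $\Hom_B(-,B)$ and $\Ext^1_B(-,B)$ vanish on this cokernel, so $M^*\cong\bigoplus(S/Q_i)^*$. Each $S/Q_i$ has rank at most two and maps onto $S/P_i\cong B$. Again $M^*$ is free by $(*)$.

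\smallskip\noindent\emph{One linear prime.}
Now let $s=1$. Subtracting elements of $B_1$ from $x,y,z$, we may assume that $P=P_1=(x,y,z)$. Write a basis of the quadrics in $I$ as
\[f_i=\phi_i\cdot(x,y,z)+g_i(x,y,z)\qquad(1\le i\le4),\]
with $\phi_i\in(B_1)^3$ and $g_i\in k[x,y,z]_2$. Let $\Phi$ be the $4\times3$ matrix with rows $\phi_i$. The ring $M_K$ is local of length three, with residue field $K$ and embedding dimension $3-\rank\Phi$. So $\Phi$ has rank one or two.

If $\rank\Phi=1$, then $M/P^2M=B\oplus\coker\Phi^T$ has rank three, as does $M$. So $M^*\cong B\oplus\ker\Phi$. Now $\ker\Phi$ is the module of syzygies of any one nonzero row, which consists of three linear forms. The Koszul complex gives $\pd_B\ker\Phi\le1$.

If $\rank\Phi=2$, then $M_K\cong K[\epsilon]/(\epsilon^3)$. Write the image of the vector $(x,y,z)$ as $v\epsilon+v'\epsilon^2$, with $v,v'\in K^3$ and $v\ne0$. The equations $f_i=0$ become
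\begin{equation}\label{jet}
\phi_i\cdot v=0,\qquad \phi_i\cdot v'+g_i(v)=0.
\end{equation}
So $v$ is proportional to the cross product of two independent rows of $\Phi$. After rescaling $\epsilon$, the entries of $v$ are forms in $B$ of one degree, at most two, with no common factor. After a $k$-linear change of $x,y,z$, its nonzero entries are linearly independent over $k$. There are three cases.

\smallskip
(i) \emph{One nonzero entry, say $v=(0,0,1)$.} The last column of $\Phi$ is zero. So $I\subseteq(x,y,z^2)$, and $M^*$ is free by $(*)$.

\smallskip
(ii) \emph{Two nonzero entries, say $v=(0,b,c)$.} Then $\phi_i=(\ell_i,\gamma_ic,-\gamma_ib)$ with $\gamma_i\in B$. Some $\gamma_i$ is nonzero because $\rank\Phi=2$. Hence $b,c$ are linear and the $\gamma_i$ are constants. After changing the basis $f_i$, we have $\gamma_2=\gamma_3=\gamma_4=0$, and \eqref{jet} gives
\[v'_1\ell_i=-g_i(0,b,c)\qquad(i=2,3,4).\]
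If these three forms $g_i(0,y,z)$ were multiples of a single quadric $g$, then $I\subseteq(x,f_1,g)$. That ideal would be a complete intersection of multiplicity $4>e$, which is impossible. So two of the $g_i(0,b,c)$ are independent. It follows that $v'_1\ne0$ and that two of $\ell_2,\ell_3,\ell_4$ are coprime, whence $v'_1\in B$. Each nonzero $\ell_i$ with $i\ge2$ thus divides a nonzero binary form in $b,c$, and so lies in $kb+kc$. All the $f_i$ therefore lie in $k[x,y,z,b,c,\ell_1]$.

\smallskip
(iii) \emph{Three nonzero entries.} If they are linear, each $\phi_i$ is a $k$-linear combination of their Koszul relations. Then all the $f_i$ lie in $k[x,y,z,v_1,v_2,v_3]$.

Suppose they are quadrics. Then each cross product $\phi_i\times\phi_j$ is a constant multiple of $v$. By Cramer's rule, the rows of $\Phi$ are $k$-linear combinations of two of them. So we may assume $\phi_3=\phi_4=0$. By \eqref{jet}, the independent quadrics $g_3=f_3$ and $g_4=f_4$ lie in the homogeneous prime $\{g\in k[x,y,z]:g(v)=0\}$. This prime contains no nonzero linear form, so it has height at most one and is principal. But then it cannot contain two independent quadrics, a contradiction.
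\end{proof}

\section{Proof of Theorem~\ref{main}}

If $I$ is zero or a complete intersection, then $\pd S/I\le4$. This covers height four, and also height three when $I$ has only three minimal generators. If $\hgt I=1$, then $I$ is principal or is a linear form times an ideal of at most four linear forms, so again $\pd S/I\le4$. Height two is Proposition~\ref{httwo}. The remaining case is height three with four minimal generators, which is covered by Propositions~\ref{high} and~\ref{low}.

For sharpness, let $k$ be any field and take McCullough's example \cite{Mc}
\[I=(x^2,\ y^2,\ z^2,\ ax+by+cz)\subseteq S=k[x,y,z,a,b,c].\]
Setting $a=b=c=0$ shows that $xyz\notin I$. Each of the six variables multiplies $xyz$ into $I$; for instance, $axyz\equiv yz(ax+by+cz)$ modulo $(y^2,z^2)$. So $S/I$ has depth zero, and $\pd S/I=6$.\qed

\end{document}
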